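\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}

\title{The derivative martingale of the branching random walk in a stationary ergodic or varying environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{center}
\begin{minipage}{13cm}
\begin{center}\textbf{Abstract}\end{center}
We study a branching random walk in the boundary case whose reproduction law changes from one generation to the next. For every stationary ergodic environment with finite variance, we prove that the derivative martingale has a non-trivial limit if and only if $\sum_n\mathbb{E}_\xi[Y_n;Y_n>e^{\sqrt n}]<\infty$, where $Y_n$ is the total weight of a brood born at time $n$. This removes the independence and the moment of order $2+\delta$ from a theorem of Hong and Liang. The condition $\mathbb{E}[Y_1\log_+^2Y_1]<\infty$ remains sufficient, but it is no longer necessary. We also give an explicit necessary and sufficient condition for deterministic environments that satisfy a Lyapunov-type hypothesis. Both results come from a Wiener-type test for a random walk with non-identically distributed steps conditioned to stay positive.

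\bigskip
\textbf{Keywords}: Branching random walk; random environment; varying environment; derivative martingale; random walk conditioned to stay positive; Wiener's test.\\
\textbf{Mathematics Subject Classification}: Primary 60J80; 60K37; secondary 60G42; 60G50.
\end{minipage}
\end{center}

\section{Introduction and main results}\label{s1}

A branching random walk with a random environment in time (BRWRE) is driven by a sequence $\xi=(\xi_n,n\ge1)$ of law $\mathbf{P}$, the \textit{environment}. The value of $\xi_n$ specifies the law of a point process $L_n$ on $\mathbb{R}$, which may be empty or infinite. Given $\xi$, we start from a single particle $\varnothing$. Every particle of generation $n-1$ is replaced by a brood of children, whose displacements from their parent form an independent copy of $L_n$. For a particle $u$, let $|u|$ be its generation, $V(u)$ its position, and $u_0=\varnothing,u_1,\dots,u_{|u|}=u$ its line of descent. The quenched law is $\mathbb{P}_{\xi,a}$ when $V(\varnothing)=a$. We put $\mathbb{P}_\xi:=\mathbb{P}_{\xi,0}$ and $\mathbb{P}:=\int\mathbb{P}_\xi\,d\mathbf{P}$.

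The model goes back to Biggins and Kyprianou \cite{BK04}. For its counting measure, its additive martingales and its extremal position we refer to Huang and Liu \cite{HuL14}, Wang and Huang \cite{WH17}, and Mallein and Mi\l{}o\'s \cite{MM19}.

We work in the (quenched) \textit{boundary case}:
\begin{equation}\label{bc}
\mathbb{E}_\xi\sum_{x\in L_n}e^{-x}=1,\qquad \mathbb{E}_\xi\sum_{x\in L_n}|x|e^{-x}<\infty,\qquad \mathbb{E}_\xi\sum_{x\in L_n}xe^{-x}=0,\qquad n\ge1.
\end{equation}
Then
$$W_n:=\sum_{|u|=n}e^{-V(u)}\qquad\text{and}\qquad D_n:=\sum_{|u|=n}V(u)e^{-V(u)}$$
are $\mathbb{P}_\xi$-martingales for the natural filtration $(\mathscr F_n)$. They are called the \textit{additive martingale} and the \textit{derivative martingale}. Put
$$Y_n:=\sum_{x\in L_n}e^{-x},\qquad Y:=Y_1,\qquad Z:=\sum_{x\in L_1}x_+e^{-x},\qquad \sigma^2:=\mathbb{E}\sum_{x\in L_1}x^2e^{-x}.$$

In a constant environment with $0<\sigma^2<\infty$, the limit $D_\infty$ of $D_n$ governs the minimal position (A\"id\'ekon \cite{Aid13}) and the decay of $W_n$ (A\"id\'ekon and Shi \cite{AS14}). Biggins and Kyprianou \cite{BK04} proved that this limit exists and gave nearly matching conditions for it to be non-trivial. By A\"id\'ekon \cite{Aid13} and Chen \cite{Che15}, the exact condition is
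\begin{equation}\label{AC}
\mathbb{E}\left[Y\log_+^2Y+Z\log_+Z\right]<\infty .
\end{equation}
The closest work to ours is that of Hong and Liang \cite{HL23}. They proved that \eqref{AC} is still the exact condition when the $\xi_n$ are i.i.d., every particle has at least one child, and $\mathbb{E}\sum_{x\in L_1}|x|^{2+\delta}e^{-x}<\infty$ for some $\delta>0$. The extra moment is used to build a quenched harmonic function \cite{HL22}. Independence is used to obtain annealed versions of the duality principle and of Tanaka's decomposition.

Our first result needs none of these three assumptions. Without independence the criterion is no longer a moment condition, and it is expressed by the series
$$\mathcal K(\xi):=\sum_{n=1}^\infty\mathbb{E}_\xi\left[Y_n;\,Y_n>e^{\sqrt n}\right].$$

\begin{theorem}\label{T1}
Let $\xi$ be stationary and ergodic. Assume that \eqref{bc} holds $\mathbf{P}$-a.s.\ and that $0<\sigma^2<\infty$.

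$(1)$ $D_n$ converges $\mathbb{P}$-a.s.\ to a limit $D_\infty\in[0,\infty)$.

$(2)$ The series $\mathcal K(\xi)$ is either a.s.\ finite or a.s.\ infinite. For almost all $\xi$,
$$\begin{aligned}
\mathcal K(\xi)<\infty\quad&\Longrightarrow\quad \mathbb{P}_\xi(D_\infty>0)=\mathbb{P}_\xi(\text{the process survives})>0,\\
\mathcal K(\xi)=\infty\quad&\Longrightarrow\quad \mathbb{P}_\xi(D_\infty=0)=1.
\end{aligned}$$

$(3)$ The condition $\mathbb{E}[Y\log_+^2Y]<\infty$ implies that $D_\infty$ is non-trivial. It is necessary if the $\xi_n$ are pairwise independent. In general it is not: for every non-decreasing unbounded function $F\ge0$, there is an environment as above with $\mathbb{E}[YF(Y)]=\infty$ and $D_\infty>0$ a.s.
\end{theorem}

\begin{remark}
The term in $Z$ can be deleted from \eqref{AC} when $\sigma^2<\infty$, so Theorem \ref{T1} contains the theorem of \cite{HL23}. Indeed, $Z^2\le YQ$ with $Q:=\sum_{x\in L_1}x^2e^{-x}$. If $Z\le Y^2$, then $Z\log_+Z\le 2\sqrt{YQ}\log_+Y\le Y\log_+^2Y+Q$. If $Z>Y^2$, then $Z\log_+Z\le 2Z^{3/2}\le 2Q$. The assumption $\sigma^2<\infty$ cannot be omitted: without it $D_n$ may tend to infinity, even in a constant environment (Boutaud and Maillard \cite{BM20}; see also \cite{HLZ16}).
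\end{remark}

Parts (2) and (3) parallel the results of Tanny \cite{Tan88} on the Kesten--Stigum theorem for branching processes in a stationary ergodic environment. We deduce them from a theorem on a single environment, in which no stationarity is assumed. Let $X_1,X_2,\dots$ be independent under $\mathbb{P}_\xi$, with
$$\mathbb{P}_\xi(X_n\in B)=\mathbb{E}_\xi\sum_{x\in L_n}e^{-x}\1_{\{x\in B\}}.$$
They are centred by \eqref{bc}. We measure time by the truncated variance
\begin{equation}\label{clock}
s_0:=1,\qquad s_n:=s_{n-1}+v_n,\qquad v_n:=\mathbb{E}_\xi\left[X_n^2\wedge\left(|X_n|\sqrt{s_{n-1}}\right)\right],
\end{equation}
and we assume the Lyapunov-type condition
\begin{equation}\label{L}
s_n\to\infty,\qquad\sum_{n=1}^\infty\mathbb{E}_\xi\left[\frac{|X_n|^3}{s_{n-1}^{3/2}}\wedge\frac{|X_n|}{s_{n-1}^{1/2}}\right]<\infty .
\end{equation}
For a sequence $f=(f_n)$ of non-increasing functions from $(0,\infty)$ to $[0,\infty)$, define
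\begin{equation}\label{I}
\mathcal I(f):=\sum_{j=0}^\infty\sum_{k=1}^\infty k^{-3/2}\min\Big\{1,\sum_{n:\ k4^j\le s_{n-1}<(k+1)4^j}f_n(2^j)\Big\}.
\end{equation}
The relevant sequence is $q_n(r):=\mathbb{E}_\xi\left[|Y_n-1|\min\{1,e^{-r}|Y_n-1|\}\right]$.

\begin{theorem}\label{T2}
Let $\xi$ be a fixed environment satisfying \eqref{bc} and \eqref{L}. Then $D_n$ converges $\mathbb{P}_\xi$-a.s.\ to a limit $D_\infty\in[0,\infty)$, and
$$\mathbb{P}_\xi(D_\infty>0)>0\quad\Longleftrightarrow\quad\mathcal I(q)<\infty .$$
\end{theorem}

Condition \eqref{L} holds for almost every $\xi$ in Theorem \ref{T1}. It also holds whenever the displacements are uniformly bounded and $\sum_n\mathbb{E}_\xi X_n^2=\infty$, since its $n$-th term is then $O(v_ns_{n-1}^{-3/2})$. In Theorem \ref{T2} one cannot replace $\mathcal I(q)$ by $\mathcal K(\xi)$, even when $X_n=\pm1$ (Example \ref{ex2}). We have no explicit test when \eqref{L} fails. Proposition \ref{formula} gives an implicit one, provided that the associated walk has a finite mean overshoot below zero.

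We outline the proof. As in \cite{BK04,Che15,HL23}, we kill the particles that cross a barrier, and we reduce the question to the convergence of a series $\sum_nf_n(S_{n-1})$ along the associated random walk conditioned to stay positive. The main step is to show that $\mathcal I(f)$ decides this convergence (Proposition \ref{test}). This extends the test of Dvoretzky and Erd\H{o}s \cite{DE51}, adapted to conditioned walks in \cite{HKK03}, to non-identically distributed steps and to functions that need not be monotone in $n$. Here $k^{-3/2}$ is, for most $(j,k)$, the order of the probability that the conditioned walk is below height $2^j$ while $s_n$ runs through $[k4^j,(k+1)4^j)$. This estimate can fail where the environment is irregular. We show that the exceptional pairs $(j,k)$ have finite total weight, and that the walk eventually passes above them. A separate argument uses stationarity to reduce the double series to $\mathcal K(\xi)$.

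Section \ref{s2} deals with the random walk and Section \ref{s3} with the killed branching random walk. The theorems are proved in Section \ref{s4}. Three auxiliary lemmas are proved in the Appendix.

The letters $c,C$ denote positive constants that may change from line to line. Unless they are called absolute, they may depend on $\xi$ and on the starting point. We write $\theta$ for the shift of the environment, and
$$\phi_p(x):=|x|^p\wedge|x|,\qquad \Phi_y(x):=\begin{cases}x^2,&|x|\le y,\\ 2y|x|-y^2,&|x|>y.\end{cases}$$
Note that $\phi_p(x+x')\le2^p(\phi_p(x)+\phi_p(x'))$ for $p\ge1$, and that $\Phi_y$ is convex.

\section{Quenched harmonic function and conditioned random walk}\label{s2}

In this section $\xi$ is fixed and satisfies \eqref{bc} and \eqref{L}. We fix $a>0$ and write $P,E$ for $\mathbb{P}_{\xi,a},\mathbb{E}_{\xi,a}$. Let
$$S_n:=a+X_1+\dots+X_n,\qquad\tau:=\inf\{n:S_n\le0\},\qquad\mathscr G_n:=\sigma(S_0,\dots,S_n).$$

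\subsection{The many-to-one lemma and auxiliary estimates}

Induction on $n$ gives the usual many-to-one formula: for measurable $F\ge0$,
\begin{equation}\label{mto}
E\sum_{|u|=n}e^{-V(u)}F(V(u_0),\dots,V(u_n))=e^{-a}E\,F(S_0,\dots,S_n).
\end{equation}

In the next two lemmas, $\eta_1,\dots,\eta_n$ are any independent centred variables. We put $\Sigma_k:=\eta_1+\dots+\eta_k$ and $T_x:=\inf\{k\le n:x+\Sigma_k\le0\}$, with $\inf\emptyset=\infty$.

\begin{lemma}\label{basic}
Let $O:=\max_{k\le n}|\Sigma_k|$ and $x,y>0$. With an absolute constant $C$,
\begin{gather}
E\phi_2(O)\le C\sum_kE\phi_2(\eta_k),\qquad E\phi_3(O)\le C\Big(\sum_kE\phi_2(\eta_k)\Big)^{3/2}+C\sum_kE\phi_3(\eta_k),\label{max}\\
P(T_x>n)\,E(x+\Sigma_n)_+\le E[x+\Sigma_n;T_x>n]=x+E[|x+\Sigma_{T_x}|;T_x\le n],\label{harris}\\
E[x+\Sigma_n;\,T_x>n,\ x+\Sigma_n>y]\le\frac1y\Big(x^2+4\sum_kP(T_x\ge k)E[\eta_k^2\wedge y|\eta_k|]\Big).\label{tail}
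\end{gather}
\end{lemma}

We call the sequence $(\eta_k)$ \textit{$(\rho,\delta)$-regular} if
$$\frac12\le\sum_kE\phi_2(\eta_k/\rho)\le2\qquad\text{and}\qquad\sum_kE\phi_4(\eta_k/\rho)\le\delta .$$
This property does not depend on the order or on the signs of the $\eta_k$.

\begin{lemma}\label{reg}
There are absolute constants $\delta_0\in(0,10^{-3}]$, $K_0\ge1$ and $c,C>0$ with the following properties.

$(1)$ If $(\eta_k)$ is $(r,\delta_0)$-regular, then $P(-r\le\Sigma_k\le4r\text{ for all }k,\ \Sigma_n\ge3r)\ge c$.

$(2)$ Let $n_0\le\dots\le n_m=n$. If $(\eta_k)_{k\le n_i}$ is $(2^ir,2^{-i/2}\delta_0)$-regular for $0\le i\le m$, then
$$P(T_r>n)\le C2^{-m},\qquad P\left(T_r>n,\ 2^mr/K_0\le r+\Sigma_n\le K_02^mr\right)\ge c2^{-m}.$$
\end{lemma}

We return to the walk $(S_n)$. For $t\ge1$ let $N(t):=\min\{n\ge0:s_n\ge t\}$. Thus $t_1\le s_{n-1}<t_2$ if and only if $N(t_1)<n\le N(t_2)$. The inequality $E\phi_2\le(E\phi_3)^{2/3}+E\phi_3$ and \eqref{L} give $v_n=o(s_{n-1})$, so that $s_{N(t)}-t=o(t)$. For an integer $\ell\ge1$ we always write $R:=2^\ell$, and we put
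$$\epsilon_\ell:=\sum_{n:\ R^2/4\le s_{n-1}<4R^2}E\phi_3(X_n/R).$$
By \eqref{L}, $\sum_\ell\epsilon_\ell<\infty$.

\begin{lemma}\label{gauss}
$(1)$ Fix $\alpha>0$ and let $\ell$ be large. If $R^2/4\le t_1<t_2\le4R^2$ and $t_2-t_1\ge\alpha^2R^2$, then there is a centred normal variable $G$, with variance between $(t_2-t_1)/2$ and $2(t_2-t_1)$, such that for all intervals $B$,
$$\left|P(S_{N(t_2)}-S_{N(t_1)}\in B)-P(G\in B)\right|\le C_\alpha\epsilon_\ell .$$

$(2)$ For every $K\ge1$ there are $c_K>0$ and $\delta\in(0,\delta_0]$ such that the following holds for large $\ell$. If $3R^2/4\le t'\le4R^2$, $x,z\in[R/K,KR]$ and $\epsilon_\ell/\delta\le r/R\le\delta$, then
$$P\Big(\min_{N(R^2/4)\le n\le N(t')}S_n>r,\ \ z<S_{N(t')}\le z+r\ \Big|\ S_{N(R^2/4)}=x\Big)\ge c_K\frac rR .$$
\end{lemma}

The proofs of Lemmas \ref{basic}--\ref{gauss} are in the Appendix.

\subsection{Good and bad boxes}

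A \textit{box} is an interval $I=[t,t+r^2)$ with $r=2^j$ and $t=kr^2$, where $j\ge0$ and $k\ge4$ are integers. Its \textit{size} is $r=r_I$ and its \textit{weight} is $w(I):=k^{-3/2}$. Its set of generations is the finite set $\langle I\rangle:=\{n:s_{n-1}\in I\}$. Its \textit{level} is the integer $\ell\ge1$ for which $I\subset[R^2,4R^2)$. We have $r\le R/2$ and
$$(r/R)^3/8\le w(I)\le(r/R)^3.$$
Boxes with $r=R/2$ are called \textit{top} boxes. Two boxes are nested or disjoint, and a box of size $r\ge2$ is the union of four boxes of size $r/2$, its \textit{quarters}.

For $1\le r\le\sqrt{s_{n-1}}$ define
$$\omega_n(r):=r^{-2}E\left[\left(X_n^2\wedge|X_n|\sqrt{s_{n-1}}\right)\min\{1,X_n^2/r^2\}\right].$$
Splitting the expectations according to whether $|X_n|\le r$, we find
\begin{equation}\label{om}
E\phi_4(X_n/r)\le\omega_n(r),\qquad0\le\frac{v_n}{r^2}-E\phi_2(X_n/r)\le\omega_n(r),\qquad\frac{v_n}{r^2}\le\sqrt{\omega_n(r)}+\omega_n(r).
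\end{equation}
For a box $I$, let $\omega(I)$ be the sum of $\omega_n(r)$ over all $n$ with $t-r^2\le s_{n-1}<t+r^2$. Given $\delta\in(0,\delta_0]$, we call $I$ \textit{good} if
\begin{equation}\label{good}
r\ge2,\qquad\epsilon_\ell\le\delta r/R,\qquad\omega(J)\le\delta(r/r_J)^{1/2}\ \text{ for every box }J\supseteq I,
\end{equation}
and \textit{bad} otherwise. Unless stated otherwise, we take $\delta=\delta_0$.

\begin{lemma}\label{bad}
We have $\sum_Iw(I)\omega(I)<\infty$. For every $\delta\in(0,\delta_0]$, the bad boxes have finite total weight.
\end{lemma}

\begin{proof}
A given term $\omega_n(r)$ appears in $\omega(I)$ for at most two boxes, and each has weight at most $Cr^3s_{n-1}^{-3/2}$. The sum of $r\min\{1,x^2/r^2\}$ over dyadic $r\le\sqrt{s_{n-1}}$ is at most $4(|x|\wedge\sqrt{s_{n-1}})$. Hence
$$\sum_Iw(I)\omega(I)\le C\sum_nE\phi_3\left(X_n/\sqrt{s_{n-1}}\right)<\infty .$$

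The boxes of size $1$ have total weight $\sum_{k\ge4}k^{-3/2}$. The boxes of level $\ell$ and size $r$ have total weight at most $3r/R$. So those violating the second condition in \eqref{good} have total weight at most $6\delta^{-1}\sum_\ell\epsilon_\ell$. Finally, the boxes of size $2^{-d}r_J$ inside a box $J$ have total weight at most $4^d8^{-d}w(J)$. So those violating the third condition have total weight at most
$$\frac1\delta\sum_Iw(I)\sum_{J\supseteq I}\Big(\frac{r_J}{r_I}\Big)^{1/2}\omega(J)\le\frac1\delta\sum_Jw(J)\omega(J)\sum_{d\ge0}2^{-d/2}<\infty .$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{goodreg}
Let $I=[t,t+r^2)$ be a good box of sufficiently large level. Then $(X_n)_{n\in\langle I\rangle}$ is $(r,\delta)$-regular and $\sum_{n\in\langle I\rangle}v_n\le2r^2$. For every dyadic $\rho\in[r,R/2]$, the steps $X_n$ with $N(t-\rho^2)<n\le N(t)$ form a $(\rho,\delta(r/\rho)^{1/2})$-regular sequence.
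\end{lemma}

\begin{proof}
Let $J=[t_J,t_J+\rho^2)$ be the box of size $\rho$ that contains $I$. We claim that
\begin{equation}\label{fill}
0\le s_{N(t')}-t'\le\rho^2/4\qquad\text{whenever }|t'-t_J|\le\rho^2.
\end{equation}
For $\rho=R/2$ this follows from $s_{N(t')}-t'=o(t')$. Suppose that it holds for the box $J'\supset J$ of size $2\rho$, and let $n=N(t')$ with $|t'-t_J|\le\rho^2$. Then $s_{N(t_{J'}-4\rho^2)}\le t_{J'}-3\rho^2<t'$, so that
$$t_{J'}-4\rho^2\le s_{n-1}<t'\le t_{J'}+4\rho^2.$$
Therefore $\omega_n(2\rho)\le\omega(J')\le\delta$, and \eqref{om} gives $s_n-t'\le v_n\le4\rho^2(\sqrt\delta+\delta)\le\rho^2/4$. This proves \eqref{fill} by downward induction on $\rho$.

By \eqref{fill}, the sum of the $v_n$ over $N(t-\rho^2)<n\le N(t)$ lies in $[3\rho^2/4,5\rho^2/4]$. All these $n$ are counted in $\omega(J)$, so regularity follows from \eqref{om} and \eqref{good}. The same argument with $\rho=r$ applies to $\langle I\rangle$.
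\end{proof}

By Lemma \ref{bad}, all top boxes of large level $\ell$ are good. For such $\ell$, consider the boxes of level $\ell$ that have a bad quarter, and let $\mathcal P_\ell$ be the set of maximal ones. Every box of size $2$ has a bad quarter, so $\mathcal P_\ell$ is a partition of $[R^2,4R^2)$. By maximality, \textit{every box that contains an element of $\mathcal P_\ell$ is good}, including that element itself. The weight of a box is at most $5^{3/2}$ times the weight of any of its quarters. Hence
\begin{equation}\label{P}
\sum_\ell\sum_{I\in\mathcal P_\ell}w(I)<\infty .
\end{equation}

\subsection{Quenched harmonic function}

By \eqref{harris}, $E[S_n;\tau>n]$ increases to $U:=a+E[|S_\tau|;\tau<\infty]$. Denisov, Sakhanenko and Wachtel \cite{DSW18} studied this quantity under the Lindeberg condition, and we use \eqref{harris} as they do. For identically distributed steps, their sufficient condition for $U<\infty$ asks for slightly more than a second moment. The boxes allow us to avoid this loss.

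\begin{proposition}\label{harm}
We have $U<\infty$ and $P(\tau>n)\le C/\sqrt{s_n}$ for all $n\ge0$. For every good box $I=[t,t+r^2)$ of large level,
\begin{equation}\label{hit}
P\Big(\tau>N(t),\ \min_{N(t)\le n\le N(t+r^2)}S_n\le2r\Big)\le C\,\frac{r^2}{R^3}.
\end{equation}
\end{proposition}

\begin{proof}
Put $h_\ell:=E[S_{N(R^2)};\tau>N(R^2)]$. For large $\ell$, Jensen's inequality and Lemma \ref{gauss}(1) at level $\ell-1$ give
$$E(S_{N(R^2/4)})_+\ge E(S_{N(R^2/4)}-S_{N(R^2/16)})_+\ge cR.$$
So \eqref{harris} yields
\begin{equation}\label{surv}
P(\tau>N(R^2/4))\le Ch_\ell/R .
\end{equation}
Let $b:=N(t)$ and $b':=N(t+r^2)$. We first show that
\begin{equation}\label{three}
P(\tau>b,\ S_b\le y)\le C\,\frac{h_\ell}R\min\Big\{1,\frac{(y+r)^2}{R^2}\Big\},\qquad y\ge0.
\end{equation}
By \eqref{surv} and monotonicity in $y$, we may assume that $y\in[r,R/2]$ is dyadic. We cut the path into three parts and reverse the last one, as is usual for i.i.d.\ steps (see, e.g., \cite{HLZ16}). The event in \eqref{three} implies each of the following:
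\begin{itemize}
\item[(i)] $\tau>N(R^2/4)$;
\item[(ii)] $y+S_n-S_b>0$ for $N(t-R^2/4)\le n\le b$;
\item[(iii)] $0<S_b\le y$.
\end{itemize}
By Lemma \ref{goodreg}, we can apply Lemma \ref{reg}(2) to $\eta_k=-X_{b+1-k}$, with $y$ in place of $r$ and $2^my=R/2$. So (ii) has probability at most $Cy/R$. The events (i) and (ii) are independent, and neither involves the steps $X_n$ with $N(R^2/4)<n\le N(R^2/2)$. Given all the other steps, (iii) has probability at most $C(y/R+\epsilon_\ell)\le Cy/R$, by Lemma \ref{gauss}(1) and \eqref{good}. This proves \eqref{three}.

The variable $O:=\max_{b\le n\le b'}|S_n-S_b|$ is independent of $\mathscr G_b$. Since $s_{n-1}\ge R^2$ for $n\in\langle I\rangle$, we have $\sum_{n\in\langle I\rangle}E\phi_2(X_n/R)\le2r^2/R^2$. By \eqref{three} and \eqref{max}, the left-hand side of \eqref{hit} is at most
\begin{equation}\label{hit2}
P(\tau>b,\ S_b\le2r+O)\le C\frac{h_\ell}R\Big(\frac{r^2}{R^2}+E\phi_2(O/R)\Big)\le Ch_\ell\frac{r^2}{R^3}.
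\end{equation}
In the same way,
$$\begin{aligned}
E[|S_\tau|;b<\tau\le b']\le E[O;\tau>b,\ S_b\le O]&\le Ch_\ell\Big(\frac{r^3}{R^3}+E\phi_3(O/R)\Big)\\
&\le Ch_\ell\Big(w(I)+\sum_{n\in\langle I\rangle}E\phi_3(X_n/R)\Big).
\end{aligned}$$
Summing over $I\in\mathcal P_\ell$, we get $h_{\ell+1}-h_\ell\le Ch_\ell\big(\sum_{I\in\mathcal P_\ell}w(I)+\epsilon_\ell\big)$. By \eqref{P}, $U=\sup_\ell h_\ell<\infty$. The other two claims now follow from \eqref{surv} and \eqref{hit2}.
\end{proof}

\subsection{Random walk conditioned to stay positive: a Wiener-type test}

The construction that follows uses only $U<\infty$. For $x>0$, let $U_n(x)\ge x$ be the increasing limit, as $m\to\infty$, of $E[S_m\1_{\{S_n,\dots,S_m>0\}}\mid S_n=x]$. By monotone convergence, $U_n(S_n)\1_{\{\tau>n\}}$ is a martingale with mean $U$. The law $P^+$ of the \textit{walk conditioned to stay positive} has density $U_n(S_n)\1_{\{\tau>n\}}/U$ with respect to $P$ on $\mathscr G_n$.

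Put $\gamma_n:=S_n/U_n(S_n)$, which lies in $(0,1]$ $P^+$-a.s. For every $\mathscr G_n$-measurable $G\ge0$,
\begin{equation}\label{gam}
E^+[G\gamma_n]=U^{-1}E[GS_n;\tau>n].
\end{equation}
Since $S_n\1_{\{\tau>n\}}$ is a $P$-submartingale, $(\gamma_n)$ is a bounded $P^+$-submartingale, and its mean tends to $1$. Therefore
\begin{equation}\label{gam1}
\gamma_n\to1\qquad\text{and}\qquad\gamma:=\inf_n\gamma_n>0,\qquad P^+\text{-a.s.}
\end{equation}

From now on, $f=(f_n)$ is a sequence of non-increasing functions from $(0,\infty)$ to $[0,\infty)$. Let $\mathcal I(f;\lambda,k_0)$ be the series \eqref{I} restricted to $k\ge k_0$, with $f_n(\lambda2^j)$ in place of $f_n(2^j)$.

\begin{lemma}\label{robust}
The convergence of $\mathcal I(f;\lambda,k_0)$ does not depend on $\lambda>0$ or on the integer $k_0\ge1$.
\end{lemma}

\begin{proof}
The series is non-increasing in $\lambda$ and in $k_0$. For $j\ge1$, split each interval $[k4^j,(k+1)4^j)$ into four equal parts. This gives
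$$\mathcal I(f;\lambda,k_0)\le\sum_{k\ge1}k^{-3/2}+7^{3/2}\,\mathcal I(f;2\lambda,4k_0).$$
The lemma follows by iterating this inequality.
\end{proof}

\begin{proposition}\label{test}
If $\mathcal I(f)<\infty$, then $\sum_nf_n(S_{n-1})<\infty$ $P^+$-a.s. If $\mathcal I(f)=\infty$, then $\sum_nf_n(S_{n-1})=\infty$ $P^+$-a.s.
\end{proposition}

Taking $f_n=\1_{(0,K]}$, we see in particular that $S_n\to\infty$ $P^+$-a.s.

\begin{proof}
Each level has finitely many boxes and finitely many generations, so we consider only large levels.

\textit{Step 1: the convergent case.} For a box $I$ of size $r$, put $F(I):=\sum_{n\in\langle I\rangle}f_n(r)<\infty$. Let $B_I$ be the event that $S_{n-1}\le2r$ for some $n\in\langle I\rangle$. Decompose $B_I$ according to the first such $n$, and use \eqref{gam} and \eqref{hit}. For good $I$ this gives $E^+[\gamma;B_I]\le Cw(I)$. By \eqref{gam1}, \eqref{P} and $\mathcal I(f)<\infty$, we have $P^+$-a.s.
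$$\sum_\ell\sum_{I\in\mathcal P_\ell}\1_{B_I}<\infty,\qquad\sum_{I\text{ good}}(1\wedge F(I))\1_{B_I}<\infty,\qquad\sum_{I\text{ top}}1\wedge F(I)<\infty .$$
The last two series remain finite when $1\wedge F(I)$ is replaced by $F(I)$.

Let $n$ be large, and let $J\in\mathcal P_\ell$ be the box with $n\in\langle J\rangle$. Then $S_{n-1}>2r_J$. If $S_{n-1}\ge R$, then $f_n(S_{n-1})\le f_n(R/2)$, which is a term of $F(I)$ for a top box $I$. Otherwise, let $r$ be dyadic with $r\le S_{n-1}<2r$. The box $I\supset J$ of size $r$ is good, $B_I$ occurs, and $f_n(S_{n-1})\le f_n(r)$. Hence $\sum_nf_n(S_{n-1})<\infty$.

\textit{Step 2: the height of the walk at the start of a level.} Fix $K\ge2K_0$. Let $n_*:=N(R^2/4)$, $n^*:=N(4R^2)$ and
$$G_\ell:=\{S_{n_*}\ge R/K,\ \ U_{n_*}(S_{n_*})\le KR\}.$$
We claim that $\limsup_\ell P^+(G_\ell^c)\le C/K$, where $C$ does not depend on $K$. By \eqref{gam},
$$P^+(G_\ell^c)\le P^+(\gamma_{n_*}<1/2)+\frac2UE\left[S_{n_*};\ \tau>n_*,\ S_{n_*}\notin[R/K,KR/2]\right].$$
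The first term tends to $0$. By Proposition \ref{harm}, the event $\{S_{n_*}<R/K\}$ contributes at most $C/K$ to the expectation. By \eqref{tail} with $y=KR/2$, the event $\{S_{n_*}>y\}$ contributes at most
$$\frac{a^2}y+\frac Cy\sum_{n\le n_*}\frac{v_n}{\sqrt{s_{n-1}}}+C\sum_{n\ge1}E\Big[\frac{|X_n|}{\sqrt{s_{n-1}}}\min\Big\{1,\frac{|X_n|}y\Big\};\ X_n^2>s_{n-1}\Big].$$
The middle term is at most $C/K$, because $s_n/s_{n-1}$ is bounded. The last term tends to $0$ as $\ell\to\infty$, by \eqref{L} and dominated convergence. This proves the claim.

\textit{Step 3: a lower bound for one box.} Define good boxes with the $\delta$ that Lemma \ref{gauss}(2) associates with $K$. Let $\mathcal A_\ell$ be the set of good boxes of level $\ell$ with $r\le\delta R$. For $I=[t,t+r^2)\in\mathcal A_\ell$, put $b=N(t)$ and $b'=N(t+r^2)$. Let $A_I$ be the event
$$\min_{n_*\le n\le n^*}S_n>r,\qquad2r<S_b\le3r,\qquad\max_{b\le n\le b'}S_n\le7r,\qquad\min_{b'\le n\le n^*}S_n>3r.$$
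We show that
\begin{equation}\label{low}
P^+(A_I\mid\mathscr G_{n_*})\ge c'_Kw(I)\qquad\text{on }G_\ell ,
\end{equation}
with $c'_K>0$. We work under $P$, given $S_{n_*}=x\in[R/K,KR]$. Put $b_0:=N(t-R^2/4)$ and $z:=2r+S_{b_0}-S_b$, and consider four disjoint groups of steps.

By Lemmas \ref{goodreg} and \ref{reg}(2), with probability at least $cr/R$ the steps in $(b_0,b]$ are such that $S_n-S_b>-r$ for $b_0\le n\le b$ and $z\in[R/K,KR]$. Given these steps, Lemma \ref{gauss}(2) shows that with probability at least $c_Kr/R$ the walk stays above $r$ during $[n_*,b_0]$ and $z<S_{b_0}\le z+r$. The latter means that $2r<S_b\le3r$. By Lemma \ref{reg}(1), with probability at least $c$ the walk then stays in $(r,7r]$ during $[b,b']$ and ends above $5r$. Finally, by \eqref{harris}, for $y>5r$,
$$E\Big[S_{n^*};\ \min_{b'\le n\le n^*}S_n>3r\ \Big|\ S_{b'}=y\Big]\ge y-3r\ge2r.$$
Altogether $E[S_{n^*};A_I\mid S_{n_*}=x]\ge c\,c_Kr^3/R^2$. Since $U_{n^*}(S_{n^*})\ge S_{n^*}$ and $U_{n_*}(S_{n_*})\le KR$ on $G_\ell$, we obtain \eqref{low}.

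\textit{Step 4: the divergent case.} Assume that $\mathcal I(f)=\infty$. Put
$$m(I):=1\wedge\sum_{n\in\langle I\rangle}f_n(7r_I),\qquad\Lambda_\ell:=\sum_{I\in\mathcal A_\ell}m(I)\1_{A_I},\qquad\lambda_\ell:=\sum_{I\in\mathcal A_\ell}m(I)w(I).$$
Every box with $k\ge4/\delta^2$ has $r\le\delta R$. So $\sum_\ell\lambda_\ell=\infty$, by Lemmas \ref{robust} and \ref{bad}.

If $I,I'\in\mathcal A_\ell$ are distinct and have the same size, then $A_I$ and $A_{I'}$ are disjoint, because of the second and fourth conditions. On $A_I$, the minimum of the walk over $[n_*,n^*]$ lies in $(r_I,3r_I]$. Hence at most two of the events $A_I$, $I\in\mathcal A_\ell$, occur. It follows that
$$\Lambda_\ell\le2\qquad\text{and}\qquad\Lambda_\ell\le2\sum_{n:\ R^2\le s_{n-1}<4R^2}f_n(S_{n-1}).$$
The variable $\Lambda_\ell$ is $\mathscr G_{N(4^{\ell+1})}$-measurable, and $E^+[\Lambda_\ell\mid\mathscr G_{N(4^{\ell-1})}]\ge c'_K\lambda_\ell\1_{G_\ell}$ by \eqref{low}. We apply L\'evy's conditional Borel--Cantelli lemma to even and odd $\ell$ separately. It shows that $\sum_nf_n(S_{n-1})=\infty$ a.s.\ on $\{\sum_\ell\lambda_\ell\1_{G_\ell}=\infty\}$.

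On the complement of this event, $\sum_{\ell\le L}\lambda_\ell\1_{G_\ell^c}/\sum_{\ell\le L}\lambda_\ell\to1$ as $L\to\infty$. By Fatou's lemma and Step 2, the complement has probability at most $C/K$. Since $K$ is arbitrary, the proof is complete.
\end{proof}

\section{Truncation of the derivative martingale}\label{s3}

We keep the notation $P=\mathbb{P}_{\xi,a}$, and we assume \eqref{bc} and $U<\infty$. Let $\mathbb{T}_+$ be the set of particles $u$ such that $V(u_i)>0$ for all $i\le|u|$, and put
$$\widehat D_n:=\sum_{u\in\mathbb{T}_+,\,|u|=n}V(u)e^{-V(u)}.$$
Since $E(x+X_n)_+\ge x$, this is a non-negative submartingale. By \eqref{mto}, its mean is at most $e^{-a}U$. So it converges a.s.\ to a finite limit $\widehat D_\infty$.

\begin{lemma}\label{connect}
Assume \eqref{bc} and \eqref{L}. Then, $\mathbb{P}_\xi$-a.s., $W_n\to0$, $\inf_{|u|=n}V(u)\to\infty$ and $D_n\to D_\infty\in[0,\infty)$. Moreover, $D_\infty=0$ $\mathbb{P}_\xi$-a.s.\ if and only if $\widehat D_\infty=0$ $\mathbb{P}_{\xi,a}$-a.s.\ for every $a>0$.
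\end{lemma}

\begin{proof}
The argument is that of \cite{BK04}. We have $e^{-V(u)}\le\sup_nW_n<\infty$, so the probability of $\Omega_a:=\{\inf_uV(u)>-a\}$ tends to $1$ as $a\to\infty$. By \eqref{mto} and Proposition \ref{harm}, $\mathbb{E}_\xi[W_n;\Omega_a]\le\mathbb{P}_{\xi,a}(\tau>n)\to0$. Hence $W_n\to0$, which forces $\inf_{|u|=n}V(u)\to\infty$.

Realize $\mathbb{P}_{\xi,a}$ by adding $a$ to all positions. Then $e^a\widehat D_n\le D_n+aW_n$ for all large $n$, with equality on $\Omega_a$. The remaining claims follow.
\end{proof}

For a particle $u$, let $\Delta_u:=\sum_zV(z)e^{-V(z)}-V(u)e^{-V(u)}$, where $z$ runs over the children of $u$. Given $\mathscr F_n$, the variables $\Delta_u$, $|u|=n$, are independent and centred. For $x>0$ define the finite quantity
$$H_n(x):=\frac{e^x}x\,E\,\phi_2\Big(e^{-x}\Big[x(Y_n-1)+\sum_{y\in L_n}ye^{-y}\Big]\Big).$$
If $|u|=n-1$ and $V(u)=x$, then $E[\phi_2(\Delta_u)\mid\mathscr F_{n-1}]=xe^{-x}H_n(x)$.

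The next result plays the part of Theorem 2.1 of \cite{BK04}. There, different series appear in the sufficient and in the necessary condition. Here one series serves for both.

\begin{proposition}\label{formula}
If \eqref{bc} holds and $U<\infty$, then
$$E\widehat D_\infty=e^{-a}\,U\,P^+\Big(\sum_{n=1}^\infty H_n(S_{n-1})<\infty\Big).$$
\end{proposition}

\begin{proof}
Let $\Gamma$ be the sum of $|V(u)|e^{-V(u)}$ over the particles $u\notin\mathbb{T}_+$ whose parent is in $\mathbb{T}_+$. By \eqref{mto}, $E\Gamma=e^{-a}(U-a)<\infty$.

\textit{Lower bound.} For $K\ge H_1(a)$, let $\mathbb{T}_K$ be the set of $u\in\mathbb{T}_+$ with $\sum_{i=0}^{|u|}H_{i+1}(V(u_i))\le K$. Define $\widehat D_n^K$ like $\widehat D_n$, with $\mathbb{T}_K$ in place of $\mathbb{T}_+$. By \eqref{mto} and \eqref{gam},
$$E\sum_{u\in\mathbb{T}_K}\phi_2(\Delta_u)=e^{-a}U\sum_{n\ge0}E^+\Big[\gamma_nH_{n+1}(S_n);\ \sum_{i=0}^nH_{i+1}(S_i)\le K\Big]\le e^{-a}UK.$$
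Split each $\Delta_u$ according to whether $|\Delta_u|\le1$, and centre both parts. This shows that the martingale
$$M_n:=ae^{-a}+\sum_{u\in\mathbb{T}_K,\,|u|<n}\Delta_u$$
is the sum of an $L^2$-bounded martingale and a process of integrable total variation. So it is uniformly integrable.

Now $M_n-\widehat D_n^K$ is the sum of $V(u)e^{-V(u)}$ over the particles $u\notin\mathbb{T}_K$, $|u|\le n$, whose parent is in $\mathbb{T}_K$. Thus $0\le\widehat D_n^K\le M_n+\Gamma$, and $(\widehat D_n^K)$ is uniformly integrable too. Since $\widehat D_n^K\le\widehat D_n$, we get from \eqref{gam} and \eqref{gam1} that
$$E\widehat D_\infty\ge\lim_nE\widehat D_n^K=e^{-a}U\,P^+\Big(\sum_nH_n(S_{n-1})\le K\Big).$$
It remains to let $K\to\infty$.

\textit{Upper bound.} Put $\Xi_{-1}:=0$ and
$$\Xi_n:=\sum_{u\in\mathbb{T}_+,\,|u|\le n}V(u)e^{-V(u)}H_{|u|+1}(V(u)),\qquad0\le n\le\infty .$$
We first show that $\Xi_\infty<\infty$ a.s. Arrange the Ulam--Harris labels in a sequence $u^1,u^2,\dots$ in which every label comes after its parent, and reveal the broods in this order. Let $(\mathscr F'_k)$ be the resulting filtration, and let $d_k:=\Delta_{u^k}\1_{\{u^k\in\mathbb{T}_+\}}$. Then $M'_k:=ae^{-a}+d_1+\dots+d_k$ is a martingale, and $\Xi_\infty=\sum_kE[\phi_2(d_k)\mid\mathscr F'_{k-1}]$. As before $M'_k\ge-\Gamma$, so $M'$ is bounded in $L^1$.

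Let $y\ge1$ and $T:=\inf\{k:|M'_k|>y\}$. If $|x|\le y$, the convex function $d\mapsto\Phi_{2y}(x+d)-\Phi_{2y}(x)-\Phi'_{2y}(x)d$ equals $d^2$ on $[-y,y]$. It is therefore at least $\phi_2(d)$ for all $d$. Hence
$$E\sum_{k\le T}E[\phi_2(d_k)\mid\mathscr F'_{k-1}]\le\sup_kE\,\Phi_{2y}(M'_{k\wedge T})\le4y\sup_kE|M'_k|<\infty .$$
Since $P(T=\infty)\to1$ as $y\to\infty$, we conclude that $\Xi_\infty<\infty$ a.s.

For $u\in\mathbb{T}_+$ put
$$\mathcal H(u):=\sum_{i<|u|}\frac{V(u_i)}{U_i(V(u_i))}H_{i+1}(V(u_i)).$$
Let $z\in\mathbb{T}_+$ with $|z|=i<n$. Given $\mathscr F_i$, the mean contribution of the descendants of $z$ to $\widehat D_n$ is at most $U_i(V(z))e^{-V(z)}$. Also $\{\Xi_\infty\le K\}\subset\{\Xi_i\le K\}\in\mathscr F_i$. Therefore
$$E\Big[\sum_{u\in\mathbb{T}_+,\,|u|=n}V(u)e^{-V(u)}\mathcal H(u);\ \Xi_\infty\le K\Big]\le\sum_{i<n}E\left[\Xi_i-\Xi_{i-1};\ \Xi_i\le K\right]\le K.$$
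Separating the particles with $\mathcal H(u)>L$ from the others, we obtain
$$E[\widehat D_n;\Xi_\infty\le K]\le\frac KL+e^{-a}U\,P^+\Big(\sum_{i<n}\gamma_iH_{i+1}(S_i)\le L\Big).$$
Let $n\to\infty$, using Fatou's lemma and \eqref{gam1}. Then let $L\to\infty$, and finally $K\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s4}

\subsection{Varying environments}

We compare $H_n$ with $q_n$. The error is controlled by the non-increasing functions
$$g_n(x):=\mathbb{E}_\xi\phi_4(X_n/x)+e^{-x}\mathbb{E}_\xi[X_n^2\wedge1].$$

\begin{lemma}\label{compare}
There is an absolute constant $C$ such that, for all $x\ge1$,
$$H_n(x)\le C\big(q_n(x/2)+g_n(x)\big),\qquad q_n(x)\le C\big(H_n(x)+g_n(x)\big).$$
\end{lemma}

\begin{proof}
For a random variable $B$, put $\mathcal N(B):=x^{-1}e^x\mathbb{E}_\xi\phi_2(e^{-x}B)$. Then $\mathcal N(B+B')\le4\mathcal N(B)+4\mathcal N(B')$. Write $\sum_{y\in L_n}ye^{-y}=Z'+Z''$, where $Z'$ collects the points with $|y|\le x/4$. We have
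$$H_n(x)=\mathcal N\left(B+Z'\1_{\{Y_n<2\}}+Z''\right),\qquad\text{where }B:=x(Y_n-1)+Z'\1_{\{Y_n\ge2\}}.$$
Since $|Z'|\le xY_n/4$, we have $\frac12x|Y_n-1|\le|B|\le\frac32x|Y_n-1|$. Moreover, as $1\le x\le e^{x/2}$,
$$\mathcal N(x(Y_n-1))=\mathbb{E}_\xi\left[|Y_n-1|\min\{1,xe^{-x}|Y_n-1|\}\right]\in[q_n(x),q_n(x/2)].$$
It remains to bound the other two terms by $Cg_n(x)$. First,
$$\mathcal N(Z'')\le x^{-1}\mathbb{E}_\xi[|X_n|;|X_n|>x/4]\le64g_n(x).$$
Second, by the Cauchy--Schwarz inequality, $(Z')^2\le Y_n\sum_{y\in L_n}y^2e^{-y}\1_{\{|y|\le x/4\}}$. Using $y^2\le(y^2\wedge1)+y^4$ and the boundedness of $x^3e^{-x}$, we get
$$\mathcal N(Z'\1_{\{Y_n<2\}})\le2x^{-1}e^{-x}\mathbb{E}_\xi[X_n^2;|X_n|\le x/4]\le Cg_n(x).$$
Both inequalities of the lemma follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The convergence of $D_n$ is part of Lemma \ref{connect}. We have $\mathbb{E}_\xi[X_n^2\wedge1]\le v_n\wedge1$, and the sum of $v_n\wedge1$ over $n\in\langle I\rangle$ is at most $r_I^2+1$. By \eqref{om} and Lemma \ref{bad},
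$$\mathcal I(g;1,4)\le\sum_Iw(I)\left(\omega(I)+e^{-r_I}(r_I^2+1)\right)<\infty .$$
Fix $a>0$. By Proposition \ref{test}, $S_n\to\infty$ and $\sum_ng_n(S_{n-1})<\infty$, $P^+$-a.s. Now apply Lemma \ref{compare}, Lemma \ref{robust} and Proposition \ref{test}. They show that $\sum_nH_n(S_{n-1})$ is $P^+$-a.s.\ finite if $\mathcal I(q)<\infty$, and $P^+$-a.s.\ infinite otherwise. By Proposition \ref{formula}, $E\widehat D_\infty$ equals $e^{-a}U$ in the first case and $0$ in the second. Lemma \ref{connect} concludes the proof.
\end{proof}

\subsection{Stationary environments: the sufficient condition}

From now on we work under the assumptions of Theorem \ref{T1}, and we put $\sigma_n^2:=\mathbb{E}_\xi X_n^2$.

\begin{lemma}\label{erg}
For almost all $\xi$, $s_n/n\to\sigma^2$ and \eqref{L} holds.
\end{lemma}

\begin{proof}
Since $v_n\ge\mathbb{E}_\xi\phi_2(X_n)$, the ergodic theorem gives $s_n\to\infty$. So for every $K$ we eventually have $\mathbb{E}_\xi[X_n^2\wedge K|X_n|]\le v_n\le\sigma_n^2$. A second use of the ergodic theorem gives $s_n/n\to\sigma^2$. Finally $\sum_n\phi_3(x/\sqrt n)\le Cx^2$, so the series $\sum_n\mathbb{E}_\xi\phi_3(X_n/\sqrt n)$ has mean at most $C\sigma^2$.
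\end{proof}

Theorem \ref{T2} thus applies to almost every $\xi$, which proves Theorem \ref{T1}(1). To relate $\mathcal I(q)$ and $\mathcal K(\xi)$, we use the elementary bounds
\begin{equation}\label{qq}
\tfrac14\,\mathbb{E}_\xi[Y_n;Y_n>e^r]\le q_n(r)\le\mathbb{E}_\xi[Y_n;Y_n>e^{r/2}]+2e^{-r/2},\qquad r\ge1.
\end{equation}

\begin{lemma}\label{suff}
If $\mathcal K(\xi)<\infty$ a.s., then $\mathcal I(q)<\infty$ a.s.
\end{lemma}

\begin{proof}
By \eqref{qq}, $\sum_nq_n(2\sqrt n)<\infty$ a.s.

We first pass to a clock with stationary increments. Put $t_0:=1$ and $t_n:=t_{n-1}+1+\sigma_n^2$, and let
$$m_{j,k}:=1\wedge\sum_{n:\ k4^j\le t_{n-1}<(k+1)4^j}q_n(8\cdot2^j).$$
We have $v_n\le t_n-t_{n-1}$ and $s_n\le t_n\le Cs_n$. Fix $j$, and group the generations $n$ into classes according to $\lfloor s_{n-1}/4^j\rfloor$, or according to $\lfloor t_{n-1}/4^j\rfloor$. The $s$-class of index $k\ge3$ meets only $t$-classes with index in $[k,2Ck]$. Each $t$-class meets at most two $s$-classes. Hence $\mathcal I(q;8,3)\le C\sum_{j\ge0}\sum_{k\ge3}k^{-3/2}m_{j,k}$. By Lemma \ref{robust}, it suffices to prove that the last series converges.

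For real $t\ge1$ put
$$T_j(t):=\sum_{n:\ t+4^j\le t_{n-1}<t+4^{j+1}}q_n(8\cdot2^j).$$
If $(k-2)4^j\le t<(k-1)4^j$, then $m_{j,k}\le1\wedge T_j(t)$ and $k^{-3/2}\le8^jt^{-3/2}$. Therefore
\begin{equation}\label{int}
\sum_{j\ge0}\sum_{k\ge3}k^{-3/2}m_{j,k}\le\int_1^\infty t^{-3/2}\sum_{j:\,4^j\le t}2^j\,(1\wedge T_j(t))\,dt.
\end{equation}

The right-hand side may have infinite mean, so we cut the sum over $j$ at a random scale. Let $J(t)$ be the least $j\ge0$ such that $\sum_{i\ge j}T_i(t)\le1$. Suppose that $4^i>t/4$ and that $n$ contributes to $T_i(t)$. Then $n\le t_{n-1}<8\cdot4^i$, and so $8\cdot2^i\ge2\sqrt n$. Consequently
$$\sum_{i:\,4^i>t/4}T_i(t)\le\sum_{n:\,t_{n-1}>t}q_n(2\sqrt n),$$
which is finite and tends to $0$ as $t\to\infty$. Thus $J(t)$ is finite, and $4^{J(t)}\le t$ for all large $t$. Define
$$p_j(t):=\1_{\{j=J(t)\}}+T_j(t)\1_{\{j\ge J(t)\}},$$
so that $\sum_jp_j(t)\le2$. Since $\sum_{j<J(t)}2^j\le2^{J(t)}$, for all large $t$ we have
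$$\sum_{j:\,4^j\le t}2^j(1\wedge T_j(t))\le\sum_{j:\,4^j\le t}2^jp_j(t).$$

For $0\le y<1+\sigma_n^2$, the value $p_j(t_{n-1}+y)$ is a fixed function of $y$ and $\theta^{n-1}\xi$. So we can write $\int_{t_{n-1}}^{t_n}p_j(t)\,dt=\Pi_j(\theta^{n-1}\xi)$, where $\sum_j\mathbf{E}\,\Pi_j\le2(1+\sigma^2)=:C_0$. For large $n$ we have $n\le t_{n-1}\le t_n\le C_0n$. Hence a tail of the integral in \eqref{int} is bounded by
$$\sum_{j\ge0}2^j\sum_{n\ge4^j/C_0}n^{-3/2}\,\Pi_j(\theta^{n-1}\xi).$$
By stationarity, the mean of this series is at most a constant times $\sum_j\mathbf{E}\,\Pi_j$, so the series is a.s.\ finite. The integrand in \eqref{int} is at most $2/t$, so the rest of the integral is finite as well.
\end{proof}

\subsection{Stationary environments: the necessary condition}

\begin{lemma}\label{nec}
For almost all $\xi$, $\mathcal I(q)<\infty$ implies $\mathcal K(\xi)<\infty$.
\end{lemma}

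\begin{proof}
By Lemma \ref{erg} we can choose $\lambda>0$ such that $\lambda\sqrt{s_{n-1}}\le\sqrt n$ for all $n$. By Lemma \ref{robust}, $\mathcal I(q;\lambda,1)<\infty$. Keep only the terms with $k\le3$. The minimum equals $1$ in finitely many of them, so
$$\sum_nq_n(\sqrt n)\le\sum_{j\ge0}\ \sum_{n:\ 4^j\le s_{n-1}<4^{j+1}}q_n(\lambda2^j)<\infty .$$
Now use \eqref{qq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(2)]
We have $\mathcal K(\xi)\le1+\mathcal K(\theta\xi)$. By stationarity the event $\{\mathcal K<\infty\}$ is therefore a.s.\ invariant, and by ergodicity it has probability $0$ or $1$. If $\mathcal K=\infty$ a.s., then $D_\infty=0$ a.s., by Lemma \ref{nec} and Theorem \ref{T2}.

If $\mathcal K<\infty$ a.s., then $\pi(\xi):=\mathbb{P}_\xi(D_\infty>0)>0$ a.s., by Lemma \ref{suff} and Theorem \ref{T2}. Let $D_\infty^u$ be the limit of the derivative martingale of the subtree rooted at $u$, with positions measured from $V(u)$. All positions are eventually positive, and the additive martingale of this subtree tends to $0$. So $D_\infty\ge e^{-V(u)}D_\infty^u$. It follows that
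$$\mathbb{P}_\xi(D_\infty>0\mid\mathscr F_n)\ge\pi(\theta^n\xi)\qquad\text{if generation $n$ is not empty.}$$
The left-hand side tends to $\1_{\{D_\infty>0\}}$, while $\limsup_n\pi(\theta^n\xi)>0$ by the ergodic theorem. Hence $D_\infty>0$ a.s.\ on survival. On extinction $D_\infty=0$.
\end{proof}

\subsection{The moment condition and two examples}

\begin{proof}[Proof of Theorem \ref{T1}(3)]
By stationarity, $\mathbf{E}\,\mathcal K=\mathbb{E}[Y\,\#\{n\ge1:n<\log_+^2Y\}]$. This is finite if and only if $\mathbb{E}[Y\log_+^2Y]<\infty$, which proves sufficiency.

The $n$-th term of $\mathcal K$ is a function of $\xi_n$ with values in $[0,1]$. If the $\xi_n$ are pairwise independent, each partial sum has variance at most its mean. Chebyshev's inequality then shows that $\mathbf{E}\,\mathcal K=\infty$ implies $\mathcal K=\infty$ a.s. The last assertion is proved in Example \ref{ex1}.
\end{proof}

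Both examples use the following reproduction law $\mathcal L^{(M)}$, where $M\ge1$ is an integer. There is always one child at $+1$. With probability $(e/2-1)/M$ there are $M$ further children at $+1$. Independently, with probability $1/(2eM)$ there are $M$ children at $-1$. The associated step is uniform on $\{-1,1\}$, so \eqref{bc} holds. The weight $Y$ of the brood satisfies
\begin{equation}\label{LM}
Y\le4M,\qquad E[Y;Y>M]\ge1/2 .
\end{equation}

\begin{example}\label{ex1}
Let $(p_l)_{l\ge1}$ be a probability distribution with finite mean $\bar l$. Let $\beta(l)\ge0$ satisfy $\sum_lp_l\beta(l)^2<\infty$. Consider the Markov chain on $\{(l,i):p_l>0,\ 1\le i\le l\}$ that moves from $(l,i)$ to $(l,i+1)$ if $i<l$, and from $(l,l)$ to $(l',1)$ with probability $p_{l'}$. Started from its invariant law $p_l/\bar l$, it is a stationary ergodic environment. In state $(l,i)$, use $\mathcal L^{(M)}$ with $M=\lceil e^{\beta(l)}\rceil$.

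Time is thus cut into blocks of lengths $l_1,l_2,\dots$, which are i.i.d.\ from the second one on. Generation $n$ lies in one of the first $n$ blocks, and $\max_{i\le n}\beta(l_i)=o(\sqrt n)$ a.s. By \eqref{LM}, $\mathcal K(\xi)$ has only finitely many non-zero terms. So $D_\infty>0$ a.s. On the other hand, for non-decreasing $F\ge0$,
$$\mathbb{E}[YF(Y)]\ge\frac1{2\bar l}\sum_ll\,p_l\,F(e^{\beta(l)}).$$
If $F$ is unbounded, take $\beta(l)=\sqrt l$. Choose distinct integers $l(k)$ with $F(e^{\sqrt{l(k)}})\ge2^k$, and give $l(k)$ a mass proportional to $2^{-k}/l(k)$. Then $\mathbb{E}[YF(Y)]=\infty$.

The choice $p_l=2^{-l}$, $\beta(l)=2^{l/2}/l$ gives $\mathbb{E}[Y\log_+^2Y]=\infty$. So \eqref{AC} is not necessary even for a geometrically ergodic Markov environment.
\end{example}

\begin{example}\label{ex2}
In generation $n$, use $\mathcal L^{(M_n)}$ with $M_n=\lceil\exp(\sqrt n/\log(n+1))\rceil$. Then $s_n=n+1$, condition \eqref{L} holds, and $\mathcal K(\xi)$ has finitely many non-zero terms. By \eqref{qq} and \eqref{LM}, however, $q_n(r)\ge1/8$ whenever $4^\ell\le n<4^{\ell+1}$ and $1\le r\le2^\ell/(3\ell)$. For large $\ell$, the boxes of level $\ell$ with the largest such size contribute at least $c/\ell$ to $\mathcal I(q)$. Hence $\mathcal I(q)=\infty$ and $D_\infty=0$ a.s.
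\end{example}

\section*{Appendix}

We use the following classical facts about independent variables $\eta_k$. By Harris's inequality, two non-decreasing functions of $(\eta_k)$ are non-negatively correlated. Suppose now that the $\eta_k$ are centred, with $B^2=\sum_kE\eta_k^2$. Rosenthal's inequality states that $E|\Sigma_n|^3\le C(B^3+\sum_kE|\eta_k|^3)$. The Berry--Esseen inequality bounds the Kolmogorov distance between $\Sigma_n/B$ and the standard normal law by $CB^{-3}\sum_kE|\eta_k|^3$. For both, see \cite{Pet95}. Prokhorov's invariance principle \cite{Pro56} states that, for a triangular array satisfying the Lindeberg condition, the path of the normalized partial sums, indexed by their variances, converges in law to Brownian motion.

\bigskip
\noindent{\it Proof of Lemma \ref{basic}.}
Write $\eta_k=\eta'_k+\eta''_k$, where $\eta'_k:=\eta_k\1_{\{|\eta_k|\le1\}}-E[\eta_k;|\eta_k|\le1]$. Let $O'$ and $O''$ be the corresponding maxima. For $p=2,3$ we have $\phi_p(O)\le2^p((O')^p+O'')$, and
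$$E|\eta'_k|^p\le2^pE[|\eta_k|^p;|\eta_k|\le1],\qquad EO''\le2\sum_kE[|\eta_k|;|\eta_k|>1].$$
So \eqref{max} follows from the inequalities of Doob and Rosenthal.

The equality in \eqref{harris} is optional stopping. The inequality is Harris's inequality, applied to $(x+\Sigma_n)_+$ and $\1_{\{T_x>n\}}$.

The derivative $\Phi'_y$ is $2$-Lipschitz and bounded by $2y$. Hence $\Phi_y(z+\eta)-\Phi_y(z)-\Phi'_y(z)\eta\le4(\eta^2\wedge y|\eta|)$, and
$$E\,\Phi_y(x+\Sigma_{n\wedge T_x})\le x^2+4\sum_kP(T_x\ge k)E[\eta_k^2\wedge y|\eta_k|].$$
Since $\Phi_y(z)\ge yz$ for $z>y$, this gives \eqref{tail}.
\qed

\bigskip
\noindent{\it Proof of Lemma \ref{reg}.}
By scaling we may take $r=1$.

(1) Consider a triangular array whose rows are $(1,\delta)$-regular with $\delta\to0$, and decompose $\eta_k$ as in the previous proof. Then $EO''\le2\delta$ and $\sum_kE(\eta'_k)^4\le16\delta$. Along a subsequence, $\sum_kE(\eta'_k)^2$ tends to some $v\in[1/2,2]$, and the paths converge to Brownian motion on $[0,v]$. With positive probability this motion stays in $(-1,4)$ and ends in $(3,4)$. So the probability in (1) cannot tend to $0$ along the array. This proves (1) for some $\delta_0$, and hence for all smaller values.

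(2) Put $T:=T_1$, $p_i:=P(T>n_i)$ and $h_i:=E[1+\Sigma_{n_i};T>n_i]\ge1$. The constants below remain valid when $\delta_0$ is decreased. By \eqref{max}, $h_0\le C$. By (1) and \eqref{harris}, $p_i\le C2^{-i}h_i$.

Let $i<m$, $\rho:=2^{i+1}$ and $\alpha:=2^{-i/8}$. We have $|1+\Sigma_T|\le|\eta_T|$ and $|x|\1_{\{|x|>\alpha\}}\le\alpha^{-3}\phi_4(x)$. So \eqref{harris} gives
$$h_{i+1}-h_i\le p_i\Big(\alpha\rho+\sum_{k\le n_{i+1}}E[|\eta_k|;|\eta_k|>\alpha\rho]\Big)\le p_i\,\rho\,(\alpha+\alpha^{-3}2^{-i/2})\le C2^{-i/8}h_i.$$
Thus $h_i\le C$ and $p_i\le C2^{-i}$ for all $i\le m$, which is the upper bound.

For the lower bound, put $y:=K_02^m$ and $n_{-1}:=0$. For $n_{i-1}<k\le n_i$ we have $P(T\ge k)\le C2^{-i}$ and
$$\eta_k^2\wedge y|\eta_k|\le4^i\phi_2(\eta_k/2^i)+y2^i\phi_4(\eta_k/2^i).$$
By \eqref{tail},
$$E[1+\Sigma_n;\,T>n,\ 1+\Sigma_n>y]\le\frac Cy\sum_{i=0}^m\left(2^i+y2^{-i/2}\delta_0\right)\le C(K_0^{-1}+\delta_0).$$
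Also $E[1+\Sigma_n;\,T>n,\ 1+\Sigma_n<2^m/K_0]\le2^mp_m/K_0\le C/K_0$. Choose $K_0$ large and $\delta_0$ small, so that these two bounds add up to at most $1/2$. Since $h_m\ge1$, the event in the statement has probability at least $1/(2K_02^m)$.
\qed

\bigskip
\noindent{\it Proof of Lemma \ref{gauss}.}
(1) For $R^2/4\le s_{n-1}<4R^2$, put $X'_n:=X_n\1_{\{|X_n|\le R\}}-E[X_n;|X_n|\le R]$. Outside an event of probability at most $\epsilon_\ell$, every sum of these $X_n$ differs from the corresponding sum of the $X'_n$ by a constant of modulus at most $\epsilon_\ell R$. Moreover $\sum_nE|X'_n|^3\le8R^3\epsilon_\ell$.

The integrands that define $v_n$ and $E[X_n^2;|X_n|\le R]$ agree on $\{|X_n|\le R/2\}$. Elsewhere both are at most $2R|X_n|$. So, for large $\ell$,
$$\sum_n|\operatorname{Var}X'_n-v_n|\le CR^2\epsilon_\ell .$$
Since $s_{N(t)}-t=o(t)$, the sum of the $X'_n$ over $N(t_1)<n\le N(t_2)$ has variance $t_2-t_1+o(R^2)$, uniformly in $t_1,t_2$. Now (1) follows from the Berry--Esseen inequality. The same estimates show that $(S_{N(tR^2)}-S_{N(R^2/4)})/R$, $1/4\le t\le4$, converges in law to a Brownian motion as $\ell\to\infty$.

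(2) Let $0<\delta\le\alpha\le1/(4K)$, so that $r<R/(2K)$. Cut the path at times $N(t'-2\alpha^2R^2)$ and $N(t'-\alpha^2R^2)$ into one long piece and two short pieces. Consider the event that the long piece stays above $R/(2K)$ and ends within distance $\alpha R$ of $z$. By the invariance principle and compactness, for large $\ell$ its probability is at least some $c_1(K,\alpha)>0$, uniformly in $x,z,t'$.

Start the short pieces from such an end point. By (1), the walk ends in $(z,z+r]$ with probability at least $c_2r/(\alpha R)-C_\alpha\epsilon_\ell$, where $c_2$ is absolute. If it does so and also visits $(-\infty,R/(2K)]$, then one of the short pieces moves by at least $R/(4K)$ from its own starting point. By \eqref{max}, this has probability at most $C\alpha^2K^2$ for each piece, with $C$ absolute. Given that piece, the increment of the other must fall in a prescribed interval of length $r$. By (1), this has probability at most $Cr/(\alpha R)+C_\alpha\epsilon_\ell$.

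The probability in (2) is therefore at least
$$c_1(K,\alpha)\Big[(c_2-C\alpha^2K^2)\frac r{\alpha R}-C'_\alpha\epsilon_\ell\Big].$$
Choose $\alpha$ such that $C\alpha^2K^2\le c_2/2$. Since $\epsilon_\ell\le\delta r/R$, the claim follows for $\delta$ small enough.
\qed

\end{document}
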